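\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1in]{geometry}
\usepackage[round]{natbib}
\newtheorem{theorem}{Theorem}
\newtheorem{definition}{Definition}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newcommand{\one}{\mathbf{1}}
\newcommand{\axiom}[1]{\bigskip\noindent\textbf{#1}}

\begin{document}

\title{\Large\textbf{Random Associative Networks:\\ Characterization, Identification, and Their Limits}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Li, Tang, and Zhang characterize choice with independent attention, one associative network, and one preference. We extend their representation theorem to correlated attention, random preferences, and random networks in which each alternative independently evokes an arbitrary random set. The attention and network distributions remain unique. We then determine exactly which patterns of independence among links permit identification, and address two questions that they leave open for unrestricted random networks. With three or more alternatives, no canonical class of random networks yields unique representations. With $n$ alternatives, the smallest linear characterization has $2^{(1-o(1))n^2}$ inequalities, even when auxiliary variables are allowed. Enumerating all networks therefore attains the optimal exponent.

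\medskip
\noindent\textit{Keywords}: associative network, random attention, random choice, identification, extension complexity

\medskip
\noindent\textit{JEL}: D01, D91
\end{abstract}

\section{Introduction}

What a decision maker (DM) considers depends on what she notices and on what it brings to mind. \citet{LTZ} (henceforth LTZ) model the second step with a directed network. Attention spreads along its links through all observable alternatives, including those that cannot be chosen. Their main theorem characterizes the resulting \emph{association based consideration} rules (ABCs) and shows that their parameters are unique. It assumes that alternatives are noticed independently and that the network and the preference never vary.

Consider a store that displays a sold-out camera $x$ next to two available cameras $y$ and $z$. Half of the shoppers know the market, and seeing $x$ reminds them of both rivals. The others are reminded of neither. No single network describes these shoppers. Nor does a network with independently drawn links, since $y$ and $z$ are recalled together. LTZ introduce random networks in their Online Appendix OA-4. They show that the network distribution is identified when all links are independent, and that it need not be identified otherwise. They leave open both the characterization of the model and the existence of a canonical class of distributions that restores uniqueness.

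Section \ref{sec:model} presents a model in which attention, the network, and the preference are all random. We call the network \emph{cue-independent} if the sets evoked by different alternatives are independent. The links leaving any one alternative may be correlated in any way.

Section \ref{sec:axioms} characterizes choice with cue-independent networks by four axioms (Theorem \ref{thm:main}):
\begin{itemize}
\item Axiom 1 concerns initial attention, which menus without unavailable alternatives reveal.
\item Axiom 2 concerns the set that an alternative evokes, which menus with one unavailable alternative reveal.
\item Axiom 3 is an inclusion--exclusion identity that governs how several unavailable alternatives act together.
\item Axiom 4 separates the preference distribution from consideration.
\end{itemize}
The attention and network distributions are unique. The theorem contains ABCs as a special case. It also characterizes the random-preference and independent-link extensions, for which LTZ study only identification.

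Section \ref{sec:ext} asks whether cue independence can be dropped. Suppose that the links are divided into independent groups, with arbitrary correlation inside each group. The network distribution is then identified if and only if each group has a common origin or a common destination (Theorem \ref{thm:star}). For unrestricted networks, a canonical class exists if and only if there are at most two alternatives (Theorem \ref{thm:canon}). Finally, although there are only $3^n$ menus, a linear characterization of the unrestricted model needs $2^{(1-o(1))n^2}$ inequalities (Theorem \ref{thm:size}). The same lower bound holds for the total degree of any system of polynomial axioms. Hence neither the uniqueness nor the form of axiomatization in LTZ's theorem extends to all random networks.

Section \ref{sec:concl} concludes. Proofs are in the Appendix.

\subsection{Related Literature}

The closest paper is LTZ, from which we take the choice domain, the association procedure, and the use of default probabilities to reveal consideration. Their attention stage follows \citet{MM}. Ours is the random categorization of \citet{Aguiar}, studied further by \citet{Ryan}. Axiom 1 is a strict version of the Block--Marschak type condition in that literature. \citet{MS} study choice on a product network. For random preferences we rely on \citet{Falmagne} and on the inclusion--exclusion relation between best and worst choices \citep[see][]{dPKL}.

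Reachability in a random network is also a model of contagion. Independent links give the independent cascade model, and independence across destinations gives the triggering model \citep{KKT}. Independence across origins is the usual assumption for epidemics. The identity in Axiom 3 is a set-indexed relative of the triangular final-size equations of \citet{Ball} and \citet{LP}. Here its coefficients are revealed by choices, so that it becomes a testable axiom.

Theorem \ref{thm:size} is a bound on extension complexity, and its proof starts from the covering argument of \citet{Yannakakis}. Our inequalities adapt the unique-disjointness inequalities of \citet{FMPTW} to a bramble in the sense of \citet{ST}; see \citet{AFHMS} for the connection with treewidth. Composing a hard function with large alphabets is the lifting method. \citet{KMR} prove a general lifting theorem for linear programs that loses a constant factor in the exponent, and \citet{LMMPZ} use the sunflowers of \citet{ER} for lifting. Choosing a random test after the formulation is fixed, with a union bound over its terms, also appears in recent work on other polytopes.\footnote{See \emph{A Near-Cubic Lower Bound on the Extension Complexity of the Spanning Tree Polytope}, arXiv:2612.14834, and the related paper \emph{Exponential lower bounds for linear and semidefinite formulations and their approximations via bounded independence}, arXiv:2612.35578.} We give a direct proof that obtains the optimal leading constant for the choice model.

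\section{Preliminaries}

Let $X$ be a set of $n\ge1$ alternatives. We abbreviate $A\cup B$ to $AB$ and $A\cup\{x\}$ to $Ax$. A \emph{menu} is a pair $(A,B)$ of disjoint subsets of $X$. The alternatives in $A$ are available. Those in $B$, the \emph{phantoms}, can be observed but not chosen.

A \emph{random choice rule} $\rho$ specifies a probability $\rho(x|A,B)\ge0$ for every menu and every $x\in A$. The remaining probability,
\[
\Phi(A,B)=1-\sum_{x\in A}\rho(x|A,B),
\]
goes to a default option and must lie in $(0,1)$ when $A\ne\emptyset$. Note that $\Phi(\emptyset,B)=1$. A \emph{preference} is a strict total order on $X$.

A \emph{link} is an ordered pair $(x,y)$ of distinct alternatives, with origin $x$ and destination $y$. A \emph{network} $N$ is a set of links.\footnote{LTZ include all pairs $(x,x)$ in a network. Omitting them is only a change of notation.} Write $N(x)=\{y:(x,y)\in N\}$ and $N(T)=\bigcup_{x\in T}N(x)$.

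We repeatedly use M\"obius inversion: $f(T)=\sum_{D\subseteq T}g(D)$ for all $T$ if and only if $g(T)=\sum_{D\subseteq T}(-1)^{|T\setminus D|}f(D)$ for all $T$.

\section{Random Association Based Consideration}\label{sec:model}

\textbf{Initial consideration set.} The DM draws a set $C\subseteq X$ from an \emph{attention distribution} $\alpha$, which may be any distribution with full support on the subsets of $X$. When $S$ is observable, she initially considers $C\cap S$. Attention is \emph{independent} if $\alpha(C)=\pi_C\mathring\pi_{X\setminus C}$ for some $\pi\in(0,1)^X$, where $\pi_D=\prod_{x\in D}\pi_x$ and $\mathring\pi_D=\prod_{x\in D}(1-\pi_x)$.

\medskip
\noindent\textbf{Random network and the final consideration set.} She draws $N$ from a distribution $\mu$ over networks, called a \emph{random network}. Her final consideration set $R(S)$ consists of $C\cap S$ and all alternatives reachable from it by directed paths of $N$ inside $S$. We say that $\mu$ is \emph{cue-independent} if the sets $N(x)$, $x\in X$, are mutually independent.

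\medskip
\noindent\textbf{Preference and choice.} She draws a preference $\succ$ from a distribution $\tau$ and chooses the best available alternative that she considers, if there is one. The three draws are independent.

\begin{definition}
The triple $(\alpha,\mu,\tau)$ represents $\rho$ if, for every menu $(A,B)$ and $x\in A$,
\[
\rho(x|A,B)=\Pr\bigl(x\text{ is the $\succ$-best element of }R(AB)\cap A\bigr).
\]
The rule is a cue-independent ABC (CABC) if it has a representation in which $\mu$ is cue-independent.
\end{definition}

An ABC has independent attention and degenerate $\mu$ and $\tau$, so it is a CABC. Following LTZ, we call $\rho$ a \emph{random ABC} (RABC) if it has a representation with independent attention, degenerate $\tau$, and arbitrary $\mu$.

\section{Axioms and Representation Theorem}\label{sec:axioms}

\subsection{Reformulation}

We use three transforms of the data. For $x\notin A$, the \emph{pass-through} from $x$ to $A$ is
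\[
\theta_x(A)=\frac{\Phi(A,\emptyset)-\Phi(A,\{x\})}{\Phi(A,\emptyset)-\Phi(Ax,\emptyset)}.
\]
It is the gain in total sales from merely displaying $x$, as a fraction of the gain from stocking it. For $T\subseteq S$, and for menus $(A,B)$ with $x\in A$, define
\begin{align*}
\sigma(T|S)&=\sum_{D\subseteq T}(-1)^{|T\setminus D|}\,\Phi(S\setminus D,D),\\
d(x|A,B)&=\sum_{D:\,x\in D\subseteq A}(-1)^{|D|-1}\rho\bigl(x|D,(AB)\setminus D\bigr).
\end{align*}
Let $d(A,B)=\sum_{x\in A}d(x|A,B)$.

\begin{proposition}\label{prop:reform}
If $(\alpha,\mu,\tau)$ represents $\rho$, then $\Phi(A,\emptyset)=\Pr(C\cap A=\emptyset)$ and
\begin{align}
\theta_x(A)&=\Pr\bigl(N(x)\cap A\ne\emptyset\bigr),\label{eq:theta}\\
\sigma(T|S)&=\Pr\bigl(R(S)=T\bigr)=\mathbb E\bigl[w_{T,S}(N)\,\one\{N(T)\cap S\subseteq T\}\bigr],\label{eq:sigma}\\
d(x|A,B)&=\Pr\bigl(A\subseteq R(AB)\bigr)\,\Pr(x\text{ is $\succ$-worst in }A).\label{eq:d}
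\end{align}
Here $w_{T,S}(N)=\Pr(C\cap S\subseteq T\text{ and }R(T)=T\mid N)$ is positive and depends only on the links of $N$ with both ends in $T$.
\end{proposition}

\subsection{Characterization}

The first two axioms require the revealed frequencies of noticed sets and of evoked sets to be probabilities.

\axiom{Axiom 1---Positive Attention:} For every $U\subseteq X$,
\[
\hat\alpha(U):=\sum_{D\subseteq U}(-1)^{|U\setminus D|}\,\Phi(X\setminus D,\emptyset)>0.
\]

By inversion, $\Phi(A,\emptyset)=\sum_{U\cap A=\emptyset}\hat\alpha(U)$. Axiom 1 therefore makes $\hat\alpha$ an attention distribution and makes the denominator of every pass-through positive.

\axiom{Axiom 2---Nonnegative Recall:} For every $x\in X$ and $U\subseteq X\setminus\{x\}$,
\[
\hat\nu_x(U):=\sum_{D\subseteq U}(-1)^{|U\setminus D|}\bigl[1-\theta_x\bigl(X\setminus(Dx)\bigr)\bigr]\ge0.
\]

Axiom 2 implies that pass-through increases with the available set at a diminishing rate, and imposes the corresponding conditions at all higher orders.

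For the next axiom, fix a menu $(A,B)$. For $D\subseteq B$, let $L(D)=\Phi(A,\emptyset)-\Phi(AD,B\setminus D)$. This is the gain in sales from displaying all of $B$ and stocking its subset $D$.

\axiom{Axiom 3---Balance:} For every menu $(A,B)$ with $|B|\ge2$,
\[
L(\emptyset)=\sum_{\emptyset\ne D\subseteq B}(-1)^{|D|-1}L(D)\prod_{x\in D}\theta_x(A).
\]

With two phantoms, Balance reads
\[
L(\emptyset)=\theta_x(A)L(\{x\})+\theta_y(A)L(\{y\})-\theta_x(A)\theta_y(A)L(\{x,y\}).
\]
A phantom that evokes an available alternative generates a sale whenever it is considered, just as if it were stocked. The last term corrects for the event that both phantoms do so. Paths among the phantoms need no separate treatment, because they already enter the terms $L(D)$.

The last axiom is suggested by \eqref{eq:d}.

\axiom{Axiom 4---Preference Consistency:} For every menu $(A,B)$ and $x\in A$, we have $d(A,B)>0$, the ratio $W(x|A):=d(x|A,B)/d(A,B)$ does not depend on $B$, and
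\begin{equation}\label{eq:BM}
\sum_{D\supseteq A}(-1)^{|D\setminus A|}\,W(x|D)\ge0.
\end{equation}

For a single preference we use LTZ's Axiom 5 instead. For distinct $x$ and $y$, write $y\triangleright x$ if $\rho(x|A,B)\ne\rho(x|A\setminus\{y\},By)$ for some menu with $x,y\in A$.

\axiom{Axiom 4$^*$---Association Asymmetry:} If $y\triangleright x$, then not $x\triangleright y$.

\begin{theorem}\label{thm:main}
Let $\rho$ be a random choice rule.
\begin{enumerate}
\item[(i)] The rule is a CABC if and only if it satisfies Axioms 1--4. The attention distribution $\alpha$ and the cue-independent network $\mu$ are unique. The distribution $\tau$ is unique up to the choice probabilities that it generates under full attention.
\item[(ii)] The rule is a CABC with a single preference $\succ$ if and only if it satisfies Axioms 1--3 and 4$^*$. In this case $(\alpha,\mu,\succ)$ is unique.
\end{enumerate}
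\end{theorem}

\noindent\textbf{Identification of the parameters.} The representation is explicit: $\alpha=\hat\alpha$ and $\mu(N)=\prod_x\hat\nu_x(N(x))$. Thus $\alpha$ and $\mu$ are recovered from default probabilities in menus with at most one phantom. The ratio $W(x|A)$ is the probability that $x$ is worst in $A$. In case (ii), the preference is $\triangleright$.

\medskip
\noindent\textbf{Proof sketch.} Axioms 1 and 2 give a model that matches $\Phi$ on menus with at most one phantom. Balance expresses every other default probability through menus with fewer phantoms, and the model obeys the same recursion. Once $\Phi$ is matched, so is the distribution of each final consideration set. Equation \eqref{eq:d} then isolates the preference.

\medskip
\noindent\textbf{Special cases.} LTZ's \emph{Default Independence} axiom says that $\Phi(Ax,\emptyset)/\Phi(A,\emptyset)$ is the same for all $A$ not containing $x$.

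\begin{corollary}\label{cor:special}
In the representation of a CABC:
\begin{enumerate}
\item[(i)] attention is independent if and only if Default Independence holds;
\item[(ii)] all links are independent if and only if $1-\theta_x(A)=\prod_{y\in A}(1-\theta_x(\{y\}))$ whenever $x\notin A$;
\item[(iii)] the network is deterministic if and only if $\theta_x(\{y\})\in\{0,1\}$ whenever $x\ne y$.
\end{enumerate}
Moreover, an ABC has only one representation among all triples $(\alpha,\mu,\tau)$, cue-independent or not.
\end{corollary}

Adding conditions (i) and (iii) to Theorem \ref{thm:main}(ii) gives exactly the class in LTZ's Theorem 1. In the camera example, $\theta_x(\{y\})=\theta_x(\{z\})=\theta_x(\{y,z\})=1/2$, so both (ii) and (iii) fail.

\section{Extensions}\label{sec:ext}

We now allow correlation across cues. By Proposition \ref{prop:reform}, $\alpha$ and the distribution of each $N(x)$ remain identified. Call two random networks \emph{equivalent at $\alpha$} if they generate the same default probabilities when combined with $\alpha$. By inversion, this means that they generate the same $\sigma$. By \eqref{eq:sigma}, they then generate the same choice rule with any $\tau$. When attention is independent, we also say \emph{equivalent at $\pi$}.

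\subsection{Other Patterns of Independence}

Let $\mathcal P$ be a partition of the set of all links. A random network is \emph{$\mathcal P$-independent} if the sets $N\cap F$, $F\in\mathcal P$, are mutually independent. A set of links is a \emph{star} if its members have a common origin or a common destination.

\begin{theorem}\label{thm:star}
Fix an attention distribution $\alpha$. No two distinct $\mathcal P$-independent random networks are equivalent at $\alpha$ if and only if every cell of $\mathcal P$ is a star.
\end{theorem}

LTZ's result for independent links concerns the finest partition. Cue independence corresponds to a partition that cannot be coarsened: allowing arbitrary correlation between even two cues destroys identification.

\subsection{Canonical Classes}

A different route to uniqueness is to select one member of every equivalence class. A class of random networks is \emph{canonical at $\pi$} if every random network is equivalent at $\pi$ to exactly one of its members. LTZ ask whether some class gives every RABC a unique representation, that is, whether some class is canonical at every $\pi$.

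\begin{theorem}\label{thm:canon}
A class that is canonical at every $\pi$ exists if and only if $n\le2$. Indeed, if $n\ge3$ and $\pi_x+\pi_y<1<\pi'_x+\pi'_y$ for some distinct $x,y$, then no class is canonical at both $\pi$ and $\pi'$.
\end{theorem}

The reason is that attention determines which correlations are visible in choices. The proof constructs two random networks that are equivalent at $\pi$, although each is equivalent only to itself at $\pi'$. A canonical class would have to contain both, and could contain at most one.

\subsection{Characterization with Unrestricted Networks}

The unrestricted model can be characterized by enumerating networks, as \citet{MR} enumerate preferences. Under Axiom 1, let $\Phi_N$ be the default probabilities generated by $\hat\alpha$ and the network $N$. Call $\rho$ \emph{coherent} if, for all real weights $c(A,B)$,
\[
\sum_{(A,B)}c(A,B)\Phi(A,B)\le\max_N\sum_{(A,B)}c(A,B)\Phi_N(A,B).
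\]
The standard separation argument gives the following benchmark.

\begin{proposition}\label{prop:coherent}
A rule has a representation if and only if it satisfies Axioms 1 and 4 and is coherent. It is an RABC if and only if it satisfies Default Independence and Axiom 4$^*$ and is coherent.
\end{proposition}

For random utility, Falmagne's theorem replaces the enumeration of $n!$ orders with one inequality per choice probability. We show that no comparable reduction exists here.

Fix $\pi$ and $\succ$, and let $\rho_N$ be the ABC with network $N$. The RABCs with these parameters form the polytope $P_{\pi,\succ}=\operatorname{conv}\{\rho_N\}$. A \emph{linear characterization} is a finite system of linear equations and weak linear inequalities, in $\rho$ and auxiliary real variables, that is solvable exactly when $\rho\in P_{\pi,\succ}$. Its coefficients may depend on $\pi$ and $\succ$ in any way. Let $\kappa(\pi,\succ)$ be the least number of inequalities in such a system. Equations are not counted.

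\begin{theorem}\label{thm:size}
As $n\to\infty$, uniformly in $\pi$ and $\succ$,
\[
2^{\,n^2-O(n^{39/20})}\le\kappa(\pi,\succ)\le2^{\,n^2-n}.
\]
\end{theorem}

The bound also applies to nonlinear axioms and to axioms stated as implications.

\begin{corollary}\label{cor:poly}
Suppose that the signs (positive, zero, or negative) of finitely many polynomials in the choice probabilities determine whether a random choice rule on $X$ is an RABC. Then the sum of their degrees is at least $2^{\,n^2-O(n^{39/20})}$.
\end{corollary}

After denominators are cleared, LTZ's five axioms and the axioms of Theorem \ref{thm:main} have total degree $2^{O(n)}$. So does any finite list of axioms, each of which quantifies over a bounded number of menus and alternatives and combines a bounded number of comparisons between polynomials of degree $2^{O(n)}$. No such list characterizes RABCs for all $n$.

\medskip
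\noindent\textbf{Proof sketch of Theorem \ref{thm:size}.} We divide almost all possible links into blocks, each with a single origin. Choices carry information about the union $N(x)\cup N(x')$. This union displays a block of $x$ wherever $x'$ has no links, and conversely. A vanishing fraction of empty blocks suffices to make the graph of jointly visible blocks highly connected. That graph supplies many valid inequalities. A sunflower argument shows that a system implying all of them needs nearly as many inequalities, in the exponent, as there are ways to fill the blocks.

\section{Conclusion}\label{sec:concl}

Association based consideration retains explicit axioms and unique attention and network distributions when each cue independently evokes an arbitrary random set. Under unrestricted correlation across cues, there is no canonical representation, and no linear characterization improves on the leading exponent of enumeration. Our results use the full domain of menus, full support of attention, and independence among attention, the network, and the preference. For partitions into stars other than those covered by Theorem \ref{thm:main} and Corollary \ref{cor:special}, we have established identification but have not given axioms.

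\appendix
\section{Appendix}

\begin{proof}[Proof of Proposition \ref{prop:reform}]
The set $R(A)$ is empty exactly when $C\cap A$ is, which gives the first claim. The denominator of $\theta_x(A)$ is therefore $\Pr(C\cap A=\emptyset,\ x\in C)>0$. The numerator is the probability that this event occurs and $N(x)$ meets $A$. Independence of $C$ and $N$ gives \eqref{eq:theta}.

Since $\Phi(S\setminus D,D)=\Pr(R(S)\subseteq D)$, inversion gives the first equality in \eqref{eq:sigma}. For the second, note that $R(S)=T$ if and only if $C\cap S\subseteq T$, $R(T)=T$, and $N(T)\cap S\subseteq T$. The first two conditions involve only $C$ and links inside $T$. They hold when $C=T$, so $w_{T,S}\ge\alpha(T)>0$.

Finally, put $R=R(AB)$. For $x\in D\subseteq A$,
\[
\rho\bigl(x|D,(AB)\setminus D\bigr)=\mathbb E\Bigl[\one\{x\in R\}\prod_{y\in D\setminus\{x\}}\bigl(1-\one\{y\in R,\ y\succ x\}\bigr)\Bigr].
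\]
The alternating sum over $D$ is $\mathbb E[\one\{x\in R\}\prod_{y\in A\setminus\{x\}}\one\{y\in R,\ y\succ x\}]$. Independence of $R$ and $\succ$ gives \eqref{eq:d}.
\end{proof}

The next lemma does not require cue independence.

\begin{lemma}\label{lem:pref}
Suppose that $(\alpha,\mu)$ generates the default probabilities of $\rho$. Then $(\alpha,\mu,\tau)$ represents $\rho$ for some $\tau$ if and only if Axiom 4 holds, and $\tau$ is unique up to its full-attention choice probabilities. A degenerate such $\tau$ exists if and only if Axiom 4$^*$ holds, and it is then the only such $\tau$.
\end{lemma}

\begin{proof}
For $A\ne\emptyset$, summing the definition of $d(x|A,B)$ over $x$ gives
\[
d(A,B)=\sum_{D\subseteq A}(-1)^{|D|}\Phi\bigl(D,(AB)\setminus D\bigr)=\Pr\bigl(A\subseteq R(AB)\bigr)\ge\alpha(X)>0,
\]
where the second equality is inclusion--exclusion. By inversion, with $x$ and $AB$ fixed, the numbers $d(x|A,B)$ determine $\rho$. In view of \eqref{eq:d}, the triple $(\alpha,\mu,\tau)$ therefore represents $\rho$ if and only if
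\begin{equation}\label{eq:worst}
\frac{d(x|A,B)}{d(A,B)}=\Pr(x\text{ is $\succ$-worst in }A)\quad\text{for all $(A,B)$ and $x\in A$.}
\end{equation}

The theorem of \citet{Falmagne} states that probability distributions $W(\cdot|A)$ on the nonempty sets $A\subseteq X$ are the distributions of the top elements of a random strict total order if and only if \eqref{eq:BM} holds. Under Axiom 4, $W(\cdot|A)$ sums to one by definition, and is nonnegative by inversion of \eqref{eq:BM}. Applying the theorem and reversing the orders shows that \eqref{eq:worst} has a solution $\tau$ exactly when Axiom 4 holds. Also,
\[
\Pr(x\text{ is best in }A)=\sum_{D:\,x\in D\subseteq A}(-1)^{|D|-1}\Pr(x\text{ is worst in }D),
\]
and the same identity holds with best and worst exchanged. This proves the first uniqueness claim.

With a single preference, $y\triangleright x$ implies $y\succ x$, so Axiom 4$^*$ holds. Conversely, assume Axiom 4$^*$. If $y\in A\setminus\{x\}$ and not $y\triangleright x$, then the terms indexed by $D$ and $Dy$ cancel in $d(x|A,B)$, so $d(x|A,B)=0$. Since $d(A,B)>0$, every nonempty $A$ has an element $x$ such that $y\triangleright x$ for all other $y\in A$. For pairs, this shows that any two alternatives are comparable. For triples, it excludes cycles. Thus $\triangleright$ is a strict total order. Only its worst element in $A$ can have $d(x|A,B)\ne0$, so the point mass on $\triangleright$ satisfies \eqref{eq:worst}. Applying \eqref{eq:worst} to pairs excludes every other $\tau$.
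\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
\textbf{(Necessity)} Proposition \ref{prop:reform} and inversion give
\begin{equation}\label{eq:id}
\hat\alpha=\alpha\qquad\text{and}\qquad\hat\nu_x(U)=\Pr(N(x)=U).
\end{equation}
Hence Axioms 1 and 2 hold. Lemma \ref{lem:pref} gives Axiom 4, and Axiom 4$^*$ in case (ii).

For Balance, fix $(A,B)$ and let $G=\{x\in B:N(x)\cap A\ne\emptyset\}$. For $D\subseteq B$, let $E_D$ be the event that $R(AB)$ does not meet $AD$. Its probability is $\Phi(AD,B\setminus D)$. A path can be stopped at its first vertex in $AD$, so $E_D$ depends only on $C$ and the sets $N(x)$ with $x\in B\setminus D$. It is therefore independent of the event $D\subseteq G$. On that event, reaching $D$ implies reaching $A$, so $E_D$ and $E_\emptyset$ coincide. Thus
\[
\Phi(AD,B\setminus D)\prod_{x\in D}\theta_x(A)=\Pr(E_\emptyset\text{ and }D\subseteq G).
\]
Taking the alternating sum yields
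\[
\sum_{D\subseteq B}(-1)^{|D|}\Phi(AD,B\setminus D)\prod_{x\in D}\theta_x(A)=\Pr(E_\emptyset\text{ and }G=\emptyset).
\]
When $G=\emptyset$, the event $E_\emptyset$ occurs exactly when $C\cap A=\emptyset$. The right side is therefore
\[
\Phi(A,\emptyset)\prod_{x\in B}(1-\theta_x(A))=\sum_{D\subseteq B}(-1)^{|D|}\Phi(A,\emptyset)\prod_{x\in D}\theta_x(A).
\]
Subtracting gives $\sum_{D\subseteq B}(-1)^{|D|}L(D)\prod_{x\in D}\theta_x(A)=0$, which is Balance.

\medskip
\noindent\textbf{(Sufficiency)} By Axiom 1, $\hat\alpha$ is an attention distribution. Inversion gives
\[
\sum_{U\subseteq X\setminus(Ax)}\hat\nu_x(U)=1-\theta_x(A).
\]
Since $\theta_x(\emptyset)=0$, Axiom 2 makes $\hat\nu_x$ a probability distribution. Let $\mu$ draw the sets $N(x)$ independently from these distributions, and let $\Phi'$ be the default probabilities generated by $(\hat\alpha,\mu)$.

By Proposition \ref{prop:reform}, $\Phi'$ and $\Phi$ agree on menus without phantoms and have the same pass-throughs. They therefore agree on menus with one phantom. Both satisfy Balance, $\Phi'$ by the necessity argument. For $|B|\ge2$, Balance determines the default probability at $(A,B)$ from the pass-throughs and from menus with fewer phantoms. Induction on $|B|$ gives $\Phi'=\Phi$. Lemma \ref{lem:pref} now supplies $\tau$ in case (i) and $\succ$ in case (ii).

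\medskip
\noindent\textbf{(Uniqueness)} A cue-independent network is determined by the distributions of the sets $N(x)$. The claims follow from \eqref{eq:id} and Lemma \ref{lem:pref}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:special}]
A random set has independent membership indicators if and only if its probability of missing each set $A$ is the product of its probabilities of missing the elements of $A$. Default Independence is equivalent to $\Phi(A,\emptyset)=\prod_{x\in A}\Phi(\{x\},\emptyset)$ for all $A$. Thus (i) and (ii) follow from Proposition \ref{prop:reform}. By \eqref{eq:theta}, $\theta_x(\{y\})$ is the probability of the link $(x,y)$ in any representation. This proves (iii), and shows that every representation of an ABC has the same degenerate $\mu$. Equation \eqref{eq:id} and Lemma \ref{lem:pref}, neither of which uses cue independence, then determine $\alpha$ and $\tau$.
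\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:star}]
Suppose that every cell is a star. We show by induction on $|S|$ that $\alpha$ and $\sigma$ determine the joint distribution of the links inside $S$. There is nothing to prove when $|S|\le1$. By independence across cells and inversion, it suffices to determine $\Pr(N\cap F'=\emptyset)$ for each nonempty set $F'$ of links inside $S$ that lies in one cell $F$.

Because $F$ is a star, $F'=T\times A$ for disjoint nonempty sets $T,A\subseteq S$. Moreover, no link of $F$ has both ends in $T$: either $T$ is a singleton, or the common destination of $F$ lies outside $T$. Hence $w_{T,TA}(N)$ is independent of $N\cap F'$, and \eqref{eq:sigma} gives
\[
\sigma(T|TA)=\mathbb E[w_{T,TA}(N)]\,\Pr(N\cap F'=\emptyset).
\]
The expectation is positive, and it is known by induction because $|T|<|S|$. This determines the required probability.

Now suppose that a cell is not a star. It contains two links $e,f$ with different origins and different destinations. (If two links share an origin, any link sharing an origin or a destination with each of them has that origin too. The same holds for destinations.) Let $K$ be the complete network. Let $\mu_1$ be uniform on $\{K,K\setminus\{e,f\}\}$ and $\mu_2$ be uniform on $\{K\setminus\{e\},K\setminus\{f\}\}$. Both are $\mathcal P$-independent.

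For $\emptyset\ne T\subsetneq S$, the indicator in \eqref{eq:sigma} can be nonzero only if $T\times(S\setminus T)\subseteq\{e,f\}$. This product must then be $\{e\}$ or $\{f\}$. In that case $T$ is a singleton, $w_{T,S}$ is constant, and the indicator has mean $1/2$ under both distributions. The value $\sigma(\emptyset|S)$ depends only on $\alpha$, and $\sigma(S|S)$ is the remaining probability. Thus $\mu_1$ and $\mu_2$ are equivalent.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:canon}]
If $n\le2$, every menu with an available alternative has at most one phantom. By \eqref{eq:theta}, two random networks are equivalent exactly when they have the same link probabilities. The class with independent links is therefore canonical at every $\pi$.

Let $n\ge3$, choose $z\notin\{x,y\}$, and put $Y=\{x,y,z\}$. Define eight networks $N_{i,U}$, for $i\in\{0,1\}$ and $U\subseteq\{x,y\}$, as follows. Alternatives outside $Y$ have no links, and $N_{i,U}(z)=U$. If $i=0$, then $x$ and $y$ evoke nothing. If $i=1$, then $x$ evokes $\{y,z\}$ and $y$ evokes $\{x,z\}$. Write a distribution on these networks as a pair $(m_0,m_1)$ of vectors, with coordinates ordered as $U=\emptyset,\{x\},\{y\},\{x,y\}$. For any $\pi\in(0,1)^X$, put
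\[
v(\pi)=(1,\,-\pi_x,\,-\pi_y,\,\pi_x+\pi_y-1).
\]

\noindent\textbf{Claim.} \emph{The random networks equivalent to $(m_0,m_1)$ at $\pi$ are exactly the nonnegative pairs $(m_0+\lambda v(\pi),\,m_1-\lambda v(\pi))$ with $\lambda\in\mathbb R$.}

\smallskip
An equivalent random network has the same distribution of each evoked set. In particular, almost surely it has no links outside $Y$, $N(x)\in\{\emptyset,\{y,z\}\}$, and $N(y)\in\{\emptyset,\{x,z\}\}$. For any such random network, \eqref{eq:sigma} gives
\[
\sigma(\{x,y\}|Y)=(1-\pi_z)\pi_x\pi_y\Pr\bigl(N(x)=N(y)=\emptyset\bigr).
\]
So the events $N(x)=\emptyset$ and $N(y)=\emptyset$, and their intersection, all have probability $\sum_Um_{0,U}$. The two events coincide almost surely, and the random network is supported on the eight networks.

For distributions on these networks, \eqref{eq:sigma} also gives
\begin{align*}
\sigma(\{x,z\}|Y)&=(1-\pi_y)\pi_z\,(\pi_xm_{0,\emptyset}+m_{0,\{x\}}),\\
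\sigma(\{y,z\}|Y)&=(1-\pi_x)\pi_z\,(\pi_ym_{0,\emptyset}+m_{0,\{y\}}).
\end{align*}
Every other $\sigma(T|S)$ with $T\subsetneq S\subseteq Y$ has $|T|\le1$, and is determined by the distributions of the individual evoked sets. Alternatives outside $Y$ are isolated and noticed independently, so they add no information. Equivalence therefore means equality of
\[
m_0+m_1,\qquad\sum_Um_{0,U},\qquad\pi_xm_{0,\emptyset}+m_{0,\{x\}},\qquad\pi_ym_{0,\emptyset}+m_{0,\{y\}}.
\]
Solving these equations proves the claim.

\smallskip
Now take $\pi$ and $\pi'$ as in the theorem, and set
\[
a=\tfrac12(0,\pi_x,\pi_y,1-\pi_x-\pi_y),\qquad a'=\tfrac12(1,0,0,0).
\]
The distributions $\mu_1=(a,a')$ and $\mu_2=(a',a)$ are distinct. They are equivalent at $\pi$ because $a'-a=\frac12v(\pi)$.

The first and last coordinates of $v(\pi')$ are positive. If $a+\lambda v(\pi')$ is nonnegative, its first coordinate forces $\lambda\ge0$. If $a'-\lambda v(\pi')$ is nonnegative, its last coordinate forces $\lambda\le0$. So $\mu_1$ is equivalent only to itself at $\pi'$. Replacing $\lambda$ by $-\lambda$ gives the same conclusion for $\mu_2$. A class canonical at $\pi'$ must contain both, and so is not canonical at $\pi$.
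\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:coherent}]
Every representation has $\alpha=\hat\alpha$. By the separating hyperplane theorem, $\rho$ is coherent exactly when $\Phi$ is a convex combination of the $\Phi_N$, that is, when $(\hat\alpha,\mu)$ generates $\Phi$ for some $\mu$. Default Independence holds exactly when $\hat\alpha$ is the independent attention distribution with $\pi_x=\rho(x|\{x\},\emptyset)$; in particular, it implies Axiom 1. Both statements now follow from Lemma \ref{lem:pref}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:size}]
The system $\rho=\sum_N\mu(N)\rho_N$, $\sum_N\mu(N)=1$, $\mu\ge0$ has $2^{n^2-n}$ inequalities. For the lower bound, let $n$ be large and fix a linear characterization with $r$ inequalities.

\medskip
\noindent\textbf{Step 1: Tests.} A \emph{test} is a function of $N$ that can be written as an affine function of $\rho_N$. Put $\gamma_T(N)=\Pr(R(T)=T\mid N)/\pi_T$. Then $\gamma_T\ge1$, with equality when $|T|=1$. For $A\subseteq X\setminus T$, equation \eqref{eq:sigma} applied to $\rho_N$ reads
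\[
\sigma(T|TA)=\pi_T\mathring\pi_A\,\gamma_T(N)\,\one\{N(T)\cap A=\emptyset\}.
\]
The left side is affine in $\rho_N$. By inversion, the functions $U\mapsto\one\{U\cap A=\emptyset\}$ span all functions on the subsets of $X\setminus T$. Therefore
\begin{equation}\label{eq:test}
\gamma_T(N)\,\varphi\bigl(N(T)\setminus T\bigr)\text{ is a test for every real function }\varphi.
\end{equation}

For each $N$, fix a solution of the system with $\rho=\rho_N$. Let $\mathcal X_j$, $1\le j\le r$, be the set of networks whose solution satisfies the $j$th inequality strictly, and let $\mathcal X_0$ contain all networks. By Farkas' lemma, an affine function that is nonnegative on the solution set agrees there with a nonnegative combination of the constant $1$ and the $r$ slacks. Consequently,
\begin{equation}\label{eq:cover}
\text{for every test $f\ge0$, the set $\{N:f(N)>0\}$ is a union of sets $\mathcal X_j$.}
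\end{equation}

\medskip
\noindent\textbf{Step 2: A family of networks.} By Bertrand's postulate, choose a prime $p$ with $n^{1/10}\le p\le2n^{1/10}$. Let $\Gamma=\mathbb F_p^2$, and for $t,u\in\Gamma$ write $t\sim u$ if $t_2+u_2=t_1u_1$. This relation is symmetric, and each $t$ is related to $p$ elements. Put $b=\lfloor n/p^2\rfloor$ and choose disjoint sets $X_t\subseteq X$, $t\in\Gamma$, each of size $b$.

A \emph{type} is a pair $(t,u)\in\Gamma^2$ with $t\ne u$ and $t\not\sim u$. A \emph{slot} of this type is a pair $(x,u)$ with $x\in X_t$. Each type has $b$ slots, so the number $m$ of slots satisfies
\[
b(p^4-p^3-p^2)\le m\le bp^4.
\]
The possible \emph{values} of the slot $(x,u)$ are the $q=2^{b-1}$ subsets of $X_u$ of even size. A \emph{configuration} $\omega$ assigns a value $\omega_v$ to each slot $v$. We identify it with the network in which $N(x)$ is the union of the values of the slots of $x$. Let $\Omega$ be the set of these $q^m$ networks.

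Call $(t,u)$ and $(t',u')$ in $\Gamma^2$ \emph{adjacent} if $t\sim u'$ and $t'\sim u$. Two slots are adjacent if their types are. Suppose that $v=(x,u)$ and $v'=(x',u')$ are adjacent, with $x\in X_t$ and $x'\in X_{t'}$. Since $t'\sim u$ and $t\not\sim u$, we have $x\ne x'$. Put $T=T(v,v')=\{x,x'\}$.

On $\Omega$, the set $N(T)\setminus T$ determines both $\omega_v$ and $\omega_{v'}$. Indeed, $x'$ has no links into $X_u$, so $N(T)\cap X_u=\omega_v$. Since $x\notin X_u$, deleting $T$ can hide only whether $x'\in\omega_v$, and parity restores this information. The argument for $\omega_{v'}$ is symmetric.

\medskip
\noindent\textbf{Step 3: Clusters.} Let $s=\lfloor p^{7/2}\rfloor+1$. We first show, by the usual expander mixing argument, that there is an adjacent pair between any two sets $I,J\subseteq\Gamma^2$ of size at least $s$.

Let $M$ be the symmetric zero--one matrix of $\sim$. The entry $(M^2)_{tu}$ is $p$ if $t=u$, is $1$ if $t_1\ne u_1$, and is $0$ otherwise. Thus $M^2$ is $p$ times the identity, plus the all-ones matrix, minus the positive semidefinite matrix $(\one\{t_1=u_1\})_{t,u}$. It follows that $M$ has eigenvalue $p$ on constant vectors and norm at most $\sqrt p$ on their orthogonal complement. For $M\otimes M$, the corresponding numbers are $p^2$ and $p^{3/2}$. If $J^*$ is $J$ with its two coordinates exchanged, the number of adjacent pairs in $I\times J$ is
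\[
\one_I^{\top}(M\otimes M)\one_{J^*}\ge\frac{|I||J|}{p^2}-p^{3/2}\sqrt{|I||J|}>0.
\]

A \emph{cluster} is a set of $s$ slots of distinct types that is connected under adjacency. There are at most $m^s$ clusters. Put $h=m-3sb$, which is positive for large $n$. Clusters have two properties:
\begin{enumerate}
\item[(a)] Any two clusters are joined by an adjacent pair of slots.
\item[(b)] Every set of at most $h$ slots is disjoint from some cluster.
\end{enumerate}
Property (a) follows from the mixing bound. For (b), the complement has at least $3sb$ slots, so it contains $3s$ slots of distinct types. Suppose that every component of the graph on these slots had fewer than $s$ members. Some union of components would then have between $s$ and $2s$ members. It would have no edge to the remaining slots, of which there are at least $s$, contrary to the mixing bound. Hence some component has at least $s$ members, and it contains a cluster.

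\medskip
\noindent\textbf{Step 4: Nonnegative tests.} A \emph{labeling} $\ell$ assigns a label to every pair consisting of a slot and one of its values. A label is either $0$ or a cluster. Given $\ell$, a configuration $\omega$ has the label vector $z$ with $z_v=\ell(v,\omega_v)$. For a cluster $\beta$, let $z^\beta$ equal $\beta$ on the slots of $\beta$ and $0$ elsewhere, and fix a root slot $v_\beta\in\beta$.

Adjacent slots $v,v'$ \emph{conflict} if $z_v\ne z_{v'}$ and, in addition, either both labels are nonzero or one of them is a cluster containing both slots. On $\Omega$, define
\[
f_\ell(\omega)=1-\sum_\beta\one\{z_{v_\beta}=\beta\}+m\sum_{\{v,v'\}\text{ adjacent}}\gamma_{T(v,v')}(\omega)\,\one\{v,v'\text{ conflict}\}.
\]
The first sum is at most $m$, because each slot has one label. So $f_\ell\ge0$ whenever there is a conflict. If there is none, connectedness shows that $z_{v_\beta}=\beta$ forces every slot of $\beta$ to have label $\beta$. By (a), this can happen for at most one cluster. Hence $f_\ell\ge0$ on $\Omega$. The label vectors $0$ and $z^\beta$ have no conflicts, so
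\begin{equation}\label{eq:values}
f_\ell(\omega)=1\text{ if }z=0,\qquad f_\ell(\omega)=0\text{ if }z=z^\beta.
\end{equation}

By Step 2 and \eqref{eq:test}, with $|T|=1$ for the first sum and $|T|=2$ for the second, $f_\ell$ is the restriction of a test to $\Omega$. Let $g(N)$ count the alternatives $x$ for which no network in $\Omega$ has the evoked set $N(x)$ at $x$. By \eqref{eq:test}, $g$ is a test. It is zero on $\Omega$ and at least one elsewhere. Adding a large multiple of $g$ shows that $f_\ell$ is the restriction of a nonnegative test. By \eqref{eq:cover}, for every labeling $\ell$, the set $\{\omega:f_\ell(\omega)>0\}$ is a union of some of the sets $\Omega_j=\mathcal X_j\cap\Omega$.

\medskip
\noindent\textbf{Step 5: Sunflowers.} Put
\[
\varepsilon=\frac1{2m^{s+1}},\qquad k=\bigl\lceil2\varepsilon^{-s}\ln(4q^{2m})\bigr\rceil.
\]
A \emph{flower} is a set of $k$ configurations that agree on a set of fewer than $h$ slots, called its \emph{core}, and take $k$ different values at every other slot. We claim that a set $\mathcal Y\subseteq\Omega$ containing no flower satisfies
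\begin{equation}\label{eq:flower}
|\mathcal Y|\le(km)^hq^{m-h}.
\end{equation}

Suppose that the members of a nonempty set with no flower agree on a set $K$ of fewer than $h$ slots. Take a maximal subfamily whose members differ pairwise at every slot outside $K$. It has fewer than $k$ members. Every member of the set agrees with one of them at some slot outside $K$. Hence a fraction at least $1/(km)$ of the set agrees on one further slot. Starting from $\mathcal Y$ and $K=\emptyset$, apply this observation $h$ times. We obtain at least $|\mathcal Y|/(km)^h$ configurations that agree on $h$ slots, which proves \eqref{eq:flower}.

By removing flowers one at a time, partition each $\Omega_j$ into flowers and a remainder satisfying \eqref{eq:flower}. These partitions do not depend on any labeling.

\medskip
\noindent\textbf{Step 6: A random labeling.} We prove that
\begin{equation}\label{eq:bound}
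r+1\ge\frac14\Bigl(\frac q{km}\Bigr)^h.
\end{equation}
This is immediate if $r+1>q^m$. Otherwise, the partitions contain at most $q^{2m}$ flowers in total.

Label all slot--value pairs independently. Give each cluster probability $\varepsilon$, and give $0$ the remaining probability, which is at least $1-1/(2m)$. Any collection of at most $m$ pairs then receives only zeros with probability at least $1/2$.

For each flower, use (b) to fix a cluster $\beta$ disjoint from its core. Call the flower \emph{hit} if the label vector of one of its members agrees with $z^\beta$ outside the core. Each member has this property with probability at least $\varepsilon^s/2$. These $k$ events are independent, since they involve disjoint sets of slot--value pairs. The flower therefore fails to be hit with probability at most $\exp(-k\varepsilon^s/2)\le1/(4q^{2m})$. With probability at least $3/4$, every flower is hit.

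The fraction of configurations with $z=0$ lies in $[0,1]$ and has mean at least $1/2$. It is thus at least $1/4$ with probability at least $1/3$. Since $3/4+1/3>1$, there is a labeling $\ell$ under which every flower is hit and at least $q^m/4$ configurations have $z=0$.

Let $\omega$ be such a configuration. By \eqref{eq:values} and Step 4, it belongs to some $\Omega_j$ on which $f_\ell$ is positive. Suppose that it belonged to a flower in the partition of $\Omega_j$. All labels on the core would be zero. Because the flower is hit, one of its members would have label vector $z^\beta$, and $f_\ell$ would vanish there. This is a contradiction, so $\omega$ lies in the remainder of $\Omega_j$. The $r+1$ remainders thus cover at least $q^m/4$ configurations. Together with \eqref{eq:flower}, this gives \eqref{eq:bound}.

\medskip
\noindent\textbf{Step 7: The exponent.} We have $h=bp^4(1-O(p^{-1/2}))$ and $bp^2=n-O(n^{1/5})$. Hence
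\[
h\log_2q=h(b-1)=n^2-O(n^{39/20}).
\]
Also $h\le m\le np^2$ and $\log_2(km)=O(s^2\log n)=O(p^7\log n)$. Hence
\[
h\log_2(km)=O(np^9\log n)=O(n^{19/10}\log n).
\]
Substituting in \eqref{eq:bound} proves the lower bound. No constant depends on $\pi$ or $\succ$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:poly}]
Fix $\pi$ and $\succ$. Write $P=P_{\pi,\succ}$, and let $H$ be its affine hull. The equations $\rho(x|\{x\},\emptyset)=\pi_x$, and $d(x|\{x,y\},\emptyset)=0$ for $x\succ y$, hold on $P$ and hence on $H$. By \eqref{eq:d}, an RABC satisfying them has parameters $\pi$ and $\succ$. So the RABCs in $H$ are exactly the points of $P$.

Add to the given polynomials the at most $(n+2)3^n$ affine functions $\rho(x|A,B)$, $\Phi(A,B)$, and $1-\Phi(A,B)$. Their signs determine whether a vector is a random choice rule. The signs of the enlarged list therefore determine membership in $P$ within $H$. Restrict the list to $H$, discard the polynomials that vanish identically, and let $Q$ be the product of the rest.

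The polynomial $Q$ is nonzero. It vanishes at every relative boundary point of $P$, since otherwise all signs, and hence membership in $P$, would be constant near that point. It therefore vanishes on the hyperplane spanned by each facet, and is divisible by the affine form defining that hyperplane. Distinct facets give distinct factors. Thus $\deg Q$ is at least the number of facets, which is at least $\kappa(\pi,\succ)$. Subtracting $(n+2)3^n$ and applying Theorem \ref{thm:size} completes the proof.
\end{proof}

\end{document}
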